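# Weak Asplund spaces and generic single-valuedness of monotone sets

Claude

*Autonomous unpublished manuscript*

In this paper, we consider whether generic Gâteaux differentiability of the continuous convex functions on a Banach space forces its maximally monotone sets to be generically single-valued. We prove that it does if the space has a bounded fundamental biorthogonal system. On the other hand, using Jensen's principle ◇, we construct a weak Asplund space of density $\aleph_1$ on which it does not, even for a set of type (ED) with full domain and bounded range. For spaces of density $\aleph_1$, the question turns out to be independent of ZFC, provided that the Proper Forcing Axiom is consistent.

## 1. Introduction

A Banach space is *weak Asplund* if every continuous convex function on an open convex subset is Gâteaux differentiable off a meager set, that is, if its subdifferential is generically single-valued. Kenderov [10] proved in 1977 that the Fréchet version of this property passes from subdifferentials to all maximally monotone sets. As far as we know, the Gâteaux version has remained undecided. This is so even for the sets of type (ED), which Simons [16] identified with those of type (D) and type (NI), and which resemble subdifferentials in many other respects.

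In Sections 2 and 3, we develop the positive half of the answer. Section 2 isolates the property of monotone sets that we need, *hyperplane minimality*. In Definition 3.1, we introduce *null systems*. Theorem 3.3 uses such a system to encode a hyperplane minimal multifunction in a single convex function, whose points of differentiability supply a winning strategy in the Banach–Mazur game.

Sections 4–7 contain the counterexample. In Section 4, we attach a monotone set to any compact space carrying a suitable sequence of ordinal-valued functions. This set consists of the equilibria of a symmetric game in which the larger ordinal wins. Lemma 4.5 shows that a small perturbation drives the equilibria to arbitrarily late ordinals, and Theorem 4.6 shows that the resulting maximally monotone sets are of type (ED). In Section 5, we build such compact spaces by repeatedly doubling closed sets. In Section 6, we use ◇ to choose the doublings so that the monotone set is multivalued on a nonmeager set. In Section 7, we prove that the generic subgradients of a convex function involve only countably many ordinals, and so are unaffected by the late doublings.

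Section 8 begins with a short history of the question. It then gives the main results, Theorems 8.2, 8.3 and 8.4, and states what is left open.

## 2. Hyperplane minimal multifunctions

Throughout, $E$ is a nonzero real Banach space, $\langle\cdot,\cdot\rangle$ is the pairing on $E\times E^*$, and $B(x,r)$ is an open ball. A set $A\subset E\times E^*$ is *monotone* if $\langle a-b,a^*-b^*\rangle\ge0$ for all $(a,a^*),(b,b^*)\in A$. We write $A(x):=\{x^*:(x,x^*)\in A\}$ and $\operatorname{dom}A:=\{x:A(x)\neq\emptyset\}$. We use without comment the facts that locally meager sets are meager, and that a continuous convex function $f$ is Gâteaux differentiable at $x$ exactly when $\partial f(x)$ is a singleton. The material in this section is known.

**Definition 2.1.** Let $Z$ be a topological space, and let $\Phi\colon Z\rightrightarrows E^*$ have nonempty values and bounded range. For nonempty open $V\subset Z$, put
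$$\sigma_V(x):=\sup\{\langle x,x^*\rangle:x^*\in\Phi(V)\}\qquad(x\in E).$$
We say that $\Phi$ is *hyperplane minimal* if, whenever $c<\sigma_V(x)$, there is a nonempty open $W\subset V$ such that $\langle x,\cdot\rangle>c$ on $\Phi(W)$.

The arguments in the next lemma go back to Kenderov [9].

**Lemma 2.2.** (a) *If $A$ is monotone, $Z\subset\operatorname{dom}A$ is open and $A(Z)$ is bounded, then $z\mapsto A(z)$ is hyperplane minimal on $Z$.*

(b) *If $\Phi$ is hyperplane minimal and $Y$ is a separable subspace of $E$ then, for all $z$ in a residual subset of $Z$, the elements of $\Phi(z)$ agree on $Y$.*

**Proof.** (a) Let $M$ bound the norms of the elements of $A(Z)$, and let $c<\sigma_V(x)$. Choose $(a,a^*)\in A$ with $a\in V$ and $\langle x,a^*\rangle>c$, and $t>0$ with $a+tx\in V$. If $b\in V$ and $b^*\in A(b)$ then
$$0\le\langle b-a,b^*-a^*\rangle\le t\langle x,b^*-a^*\rangle+2M\|b-a-tx\|.$$
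Thus we can take for $W$ a small ball around $a+tx$.

(b) Given $y\in Y$ and $n\ge1$, every nonempty open $V$ contains a nonempty open $W$ such that $\sigma_V(y)-1/n<\langle y,\cdot\rangle\le\sigma_V(y)$ on $\Phi(W)$. The union of these sets $W$ is open and dense. Now intersect over all $n$ and all $y$ in a countable dense subset of $Y$. ∎

**Lemma 2.3.** *Let two players alternately choose nonempty open subsets $U_0\supset U_0'\supset U_1\supset U_1'\supset\cdots$ of a topological space $Z$. If the second player has a strategy ensuring that $\bigcap_jU_j'\subset R$, then $R$ is residual in $Z$.*

**Proof.** This is the Banach–Mazur theorem. See [8, Theorem 8.33]. ∎

## 3. Null systems

**Definition 3.1.** Let $\kappa$ be an infinite cardinal. A *null system of size $\kappa$* in $E$ is a family $(h_\gamma,e_\gamma)_{\gamma\in\Gamma}$ in $E\times E^*$, with $|\Gamma|=\kappa$, such that:

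- $\|h_\gamma\|\le1$ for all $\gamma$, and $\sup_\gamma\|e_\gamma\|<\infty$;
- $\langle h_\gamma,e_\gamma\rangle=1$, and $\langle h_\gamma,e_{\gamma'}\rangle=0$ for $\gamma\ne\gamma'$;
- $(\langle x,e_\gamma\rangle)_{\gamma}\in c_0(\Gamma)$ for all $x\in E$.

**Example 3.2.** If a biorthogonal system is *bounded* ($\sup\|h_\gamma\|\|e_\gamma\|<\infty$) and *fundamental* (the span of the $h_\gamma$ is dense), then normalization turns it into a null system. Its size is the density of the space, provided that the space is infinite-dimensional. This applies in particular to a transfinite Schauder basis. A null system in a quotient of $E$ gives one of the same size in $E$: lift the vectors boundedly, compose the functionals with the quotient map, and rescale.

Theorem 3.3 will be used in Theorem 8.2. The Banach–Mazur game was applied to monotone sets by Preiss, Phelps and Namioka in [14]. The main difficulty here is that a perturbation in the direction $h_\gamma$ is felt by the values of $\Phi$ as well as by $e_\gamma$. We control this effect with an ultrafilter.

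**Theorem 3.3.** *Let $E$ be a weak Asplund space with a null system of size $\kappa$. Let $Z$ have a base of cardinality at most $\kappa$, and let $\Phi\colon Z\rightrightarrows E^*$ be hyperplane minimal. Then $\Phi$ is single-valued on a residual subset of $Z$.*

**Proof.** We may suppose that $\Phi(Z)$ lies in the unit ball. Let $\mathcal B$ be a base of nonempty sets with $|\mathcal B|\le\kappa$, and let $\mathcal U$ be an ultrafilter on $\Gamma$ all of whose members have cardinality $\kappa$. Put $\varepsilon_n:=2^{-n}$ and
$$\ell(V):=\lim_{\gamma\to\mathcal U}\sigma_V(h_\gamma)\in[-1,1].$$
Call $V\in\mathcal B$ *$n$-stable* if $\ell(W)>\ell(V)-\varepsilon_{n+1}/10$ for all nonempty open $W\subset V$. Since $\ell$ is bounded and increasing, every nonempty open set contains an $n$-stable set. We shall describe a strategy for the second player in Lemma 2.3. Let $U_0$ be the opening move.

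*Step 1: a convex function.* We form a tree in which each node $s$, of level $|s|$, has an $|s|$-stable label $V_s$. The root has level $0$ and its label is contained in $U_0$. The children of $s$ correspond to the triples $(W,\mathcal F,m)$, where $W\subset V_s$ is $(|s|+1)$-stable, $\mathcal F\subset\mathcal B$ is finite and $m\ge1$. The label of this child is $W$.

There are at most $\kappa$ nodes. By a recursion of length at most $\kappa$, we can therefore assign distinct pairs $(h_u,e_u)$ of the null system to the nodes $u$ other than the root so that, if $u$ corresponds to $(W,\mathcal F,m)$, then
$$|\sigma_V(h_u)-\ell(V)|<1/m\qquad(V\in\mathcal F).\tag{1}$$
Write $u\preceq s$ if $u$ is $s$ or an ancestor of $s$, and put
$$t_s^*:=\sum_{u\preceq s,\ |u|\ge1}\varepsilon_{|u|}e_u,\qquad\varphi_s:=\sigma_{V_s}+\langle\cdot,t_s^*\rangle,\qquad F:=\sup_s\varphi_s.$$
The functions $\varphi_s$ are sublinear and have a common Lipschitz constant. Thus $F$ is continuous and convex, and the sets
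$$O_s:=\Big\{x\in E:F(x)>\sup_{w\not\succeq s}\varphi_w(x)\Big\}$$
are open. If $s$ is the root then $O_s=E$.

*Step 2: one move.* Let $x\in O_s$ and $r>0$. We claim that there are a node $a\succeq s$ and a nonempty open $U'\subset V_a$ such that:

(i) $\langle x,x^*+t_a^*\rangle>F(x)-r$ for all $x^*\in\Phi(U')$;

(ii) for each nonempty open $U\subset U'$, some child $u$ of $a$ satisfies $V_u\subset U$ and $O_u\cap B(x,r)\ne\emptyset$.

Choose $\delta>0$ such that $4\delta<r$ and $4\delta<F(x)-\sup_{w\not\succeq s}\varphi_w(x)$. Since the system is null, there is $n$ such that $|\langle x,e_u\rangle|<\delta/40$ whenever $|u|>n$. Put $\eta:=\delta\varepsilon_{n+1}/10$. Let $\mathcal A$ be the finite set consisting of the root, the nodes $u$ with $1\le|u|\le n$ and $|\langle x,e_u\rangle|\ge\eta/2$, and their ancestors. For any node $w$, let $w'$ be the last member of $\mathcal A$ with $w'\preceq w$. Since $V_w\subset V_{w'}$,
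$$\varphi_w(x)\le\varphi_{w'}(x)+\frac\eta2\sum_{j=1}^n\varepsilon_j+\frac\delta{40}\sum_{j>n}\varepsilon_j\le\varphi_{w'}(x)+\eta.\tag{2}$$

Choose $a\in\mathcal A$ maximizing $\varphi_a(x)+\delta\ell(V_a)$, and call the maximum $M$. From (2), $\varphi_a(x)\ge F(x)-3\delta$, and so $a\succeq s$. By hyperplane minimality, there is a nonempty open $U'\subset V_a$ such that
$$\langle x,\cdot\rangle>\sigma_{V_a}(x)-\eta\quad\text{on }\Phi(U').\tag{3}$$
This gives (i).

For (ii), put $\varepsilon:=\varepsilon_{|a|+1}$, so that $\eta\le\delta\varepsilon/10$. Choose an $(|a|+1)$-stable $W\subset U$, and let $\mathcal F:=\{W\}\cup\{V_b:b\in\mathcal A\}$. Take $m$ so large that $\delta/m<\eta$ and that the child $u$ of $a$ corresponding to $(W,\mathcal F,m)$ satisfies $|\langle x,e_u\rangle|<\eta$. Put $y:=x+\delta h_u\in B(x,r)$. If $w\not\succeq u$ then $\langle h_u,t_w^*\rangle=0$, so (1) and (2) give
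$$\varphi_w(y)\le\varphi_w(x)+\delta\sigma_{V_{w'}}(h_u)\le\varphi_{w'}(x)+\delta\ell(V_{w'})+2\eta\le M+2\eta.$$
On the other hand, from (3), (1) and the stability of $V_a$,
$$\sigma_W(y)\ge\sigma_{V_a}(x)-\eta+\delta\sigma_W(h_u)\ge\sigma_{V_a}(x)+\delta\ell(V_a)-2\eta-\delta\varepsilon/10.$$
Also $\langle y,t_u^*\rangle\ge\langle x,t_a^*\rangle-\eta+\delta\varepsilon$. Hence $\varphi_u(y)\ge M-3\eta+9\delta\varepsilon/10>M+2\eta$. Thus $y\in O_u$, which gives (ii).

*Step 3: the strategy.* Choose dense open sets $D_j\subset E$ such that $F$ is Gâteaux differentiable on $\bigcap_jD_j$. After the move $U_j$, the second player will have a node $s_j$ with $V_{s_j}\subset U_j$, and a nonempty open set $\Omega_j\subset O_{s_j}$. Initially $s_0$ is the root and $\Omega_0=E$.

The second player chooses $x_j$ and $0<r_j\le2^{-j}$ with $\overline{B(x_j,r_j)}\subset\Omega_j\cap D_j$, applies Step 2 to $s_j,x_j,r_j$ to obtain $a_j$ and $U_j'$, and plays $U_j'$. After the reply $U_{j+1}$, (ii) provides a child $s_{j+1}$ of $a_j$, and we put $\Omega_{j+1}:=O_{s_{j+1}}\cap B(x_j,r_j)$.

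The points $x_j$ converge to some $x\in\bigcap_jD_j$, and the functionals $t_{a_j}^*$ converge in norm to some $t^*$. Let $z\in\bigcap_jU_j'$ and $x^*\in\Phi(z)$. Then $x^*+t_{a_j}^*\le\varphi_{a_j}\le F$ on $E$, and so $x^*+t^*\le F$ on $E$. From (i), $\langle x,x^*+t^*\rangle\ge F(x)$. Thus $\Phi(z)+t^*$ is contained in the singleton $\partial F(x)$, and Lemma 2.3 completes the proof. ∎

## 4. Ranked spaces and their monotone sets

We identify $C(K)^*$ with the Radon measures on the compact space $K$, write $P(K)$ for the probability measures, and put $\langle x,\mu\rangle:=\int x\,d\mu$ for any bounded Borel function $x$. We write $\infty$ for $\omega_1$ when it occurs as the value of a function.

**Definition 4.1.** A *ranked space* is a nonempty zero-dimensional compact Hausdorff space $K$ with ordinal-valued functions $\pi_k\colon K\to[0,\omega_1]$ ($k\ge1$) such that, for all $k$ and all $\xi\le\omega_1$, the set $\{\pi_k\le\xi\}$ is open and the set $\{\pi_k=\xi\}$ is closed. The ordinals $\pi_k(z)$ are the *ranks* of $z$. We say that $z$ is *short* if $\pi_k(z)=\infty$ for all but finitely many $k$.

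Each compact subset of the open set $\{\pi_k<\infty\}$ lies in $\{\pi_k\le\xi\}$ for some countable $\xi$. Consequently,
$$\text{every Radon measure on }K\text{ is carried by countably many level sets of }\pi_k.\tag{4}$$

The operator $S$ below is a transfinite relative of the skew operator on $\ell_1$ introduced by Gossez in [6].

**Definition 4.2.** Let $K$ be a ranked space. For $\mu\in P(K)$ and $z\in K$, put
$$S\mu(z):=\sum_{k\ge1}2^{-k}\big[\mu\{\pi_k<\pi_k(z)\}-\mu\{\pi_k>\pi_k(z)\}\big].\tag{5}$$
The $k$th term is an increasing function of $\pi_k(z)$, and $\pi_k\le\pi_k(z)$ near $z$. Thus $S\mu$ is upper semicontinuous, and clearly $|S\mu|\le1$. We put
$$d_{x,\mu}:=\langle x,\mu\rangle-x-S\mu,\qquad G(K):=\{(x,\mu)\in C(K)\times P(K):d_{x,\mu}\ge0\text{ on }K\}.$$

**Lemma 4.3.** *If $(x,\mu),(y,\nu)\in G(K)$ then*
$$\langle x-y,\mu-\nu\rangle=\langle d_{x,\mu},\nu\rangle+\langle d_{y,\nu},\mu\rangle.$$
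*In particular, $G(K)$ is monotone and $\langle d_{x,\mu},\nu\rangle\le2\|x-y\|$.*

**Proof.** From (4),
$$\langle S\mu,\nu\rangle=\sum_k2^{-k}\sum_{\zeta<\xi}\big[\mu\{\pi_k=\zeta\}\,\nu\{\pi_k=\xi\}-\mu\{\pi_k=\xi\}\,\nu\{\pi_k=\zeta\}\big]=-\langle S\nu,\mu\rangle.\tag{6}$$
The identity follows by substitution. ∎

**Definition 4.4.** Let $\alpha\le\omega_1$ be a limit ordinal. A ranked space is *$\alpha$-rich* if the following holds. Given finitely many points $z_i$ with clopen neighborhoods $C_i$, an integer $J\ge1$ and $\beta<\alpha$, there exist $k>J$, an ordinal $\xi\in(\beta,\alpha)$ and short points $w_i\in C_i$ such that, for all $i$,
$$\pi_j(w_i)=\pi_j(z_i)\quad(j\le J)\qquad\text{and}\qquad\pi_k(w_i)=\xi.$$

Lemma 4.5 will be used in Theorem 4.6 and Definition 6.1.

**Lemma 4.5.** *Let $K$ be $\alpha$-rich, $x\in C(K)$, $r>0$ and $\beta<\alpha$. Then there exist $(y,\mu)\in G(K)$, $k\ge1$ and $\xi\in(\beta,\alpha)$ such that $\|y-x\|<r$, $\mu$ is carried by finitely many short points, and*
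$$\nu\{\pi_k\ne\xi\}\le2^{k+1}\|y'-y\|\qquad\text{for all }(y',\nu)\in G(K).\tag{7}$$

**Proof.** Put $\delta:=r/2$, and choose $J$ with $3\cdot2^{-J}\le\delta$. Each $z\in K$ has a clopen neighborhood on which $x$ oscillates by less than $\delta$ and $\pi_j\le\pi_j(z)$ for all $j\le J$. Take a finite subcover, belonging to distinct points $z_1,\dots,z_m$, and shrink it to a clopen partition $C_1,\dots,C_m$ with $z_i\in C_i$. Let $k$, $\xi$ and $w_i$ be as in Definition 4.4.

Since $w_i$ is short, it has a clopen neighborhood $C_i'\subset C_i$ on which $\pi_j\le\pi_j(w_i)$ for *all* $j$. Define $y:=x(w_i)$ on $C_i'$ and $y:=x(w_i)-\delta$ on $C_i\setminus C_i'$. Then $\|y-x\|<r$.

The matrix $a_{il}:=y(w_i)-y(w_l)+S\delta_{w_l}(w_i)$, where $\delta_w$ is the point mass at $w$, is skew-symmetric. By von Neumann's minimax theorem, there is a probability vector $(p_l)$ such that $\sum_la_{il}p_l\le0$ for all $i$. Put $\mu:=\sum_lp_l\delta_{w_l}$ and $d:=d_{y,\mu}$. Then $d(w_i)\ge0$ for all $i$.

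If $z\in C_i\setminus C_i'$ then the first $J$ terms of (5) are no larger at $z$ than at $w_i$, and so
$$d(z)\ge d(w_i)+\delta-2\cdot2^{-J}\ge2^{-k}.$$
If $z\in C_i'$ then every term of (5) is no larger at $z$ than at $w_i$, and so $d(z)\ge0$. If, in addition, $\pi_k(z)\neq\xi$, then $\pi_k(z)<\xi$. The $k$th term is then $-2^{-k}$ at $z$ and $0$ at $w_i$, and so $d(z)\ge2^{-k}$.

Thus $d\ge2^{-k}\mathbf 1_{\{\pi_k\ne\xi\}}$. It follows that $(y,\mu)\in G(K)$, and Lemma 4.3 gives (7). ∎

Recall that a maximally monotone set $A\subset E\times E^*$ is of *type (NI)* if
$$\inf_{(a,a^*)\in A}\langle a^*-y^*,\widehat a-y^{**}\rangle\le0\qquad\text{for all }(y^*,y^{**})\in E^*\times E^{**},\tag{8}$$
where $\widehat a$ is the canonical image of $a$ in $E^{**}$. By Simons [16, Theorems 9.5 and 9.7], this is equivalent to each of the properties *type (D)*, *type (ED)* and *strongly representable*.

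**Theorem 4.6.** *Let $K$ be $\alpha$-rich for some $\alpha$, and let $A$ be a maximally monotone set containing $G(K)$. Then:*

(a) *If $(x_n,\mu_n)\in G(K)$ and $\|x_n-x\|\to0$, then every weak$^*$ cluster point of $(\mu_n)$ belongs to $A(x)$.*

(b) *$\emptyset\ne A(x)\subset P(K)$ for all $x\in C(K)$.*

(c) *$A$ is of type (ED).*

**Proof.** (a) If $(a,a^*)\in A$ then $\langle x-a,\mu_n-a^*\rangle\ge-\|x-x_n\|(1+\|a^*\|)$. Pass to a cluster point and use maximality.

(b) By Lemma 4.5, $\operatorname{dom}G(K)$ is dense. Hence, by (a), $A(x)$ meets $P(K)$ for every $x$. Let $\lambda\in A(x)$ and $h\in C(K)$, and choose $\mu\in A(x+h)\cap P(K)$. Then $\langle h,\lambda\rangle\le\langle h,\mu\rangle\le\max h$. Since $h$ is arbitrary, $\lambda\in P(K)$.

(c) We verify (8). If $y^*\notin P(K)$, there is $h$ with $\langle h,y^*\rangle>\max h$. For $\mu_t\in A(th)$, we then have $\langle\mu_t-y^*,t\widehat h-y^{**}\rangle\to-\infty$ as $t\to+\infty$.

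Now let $y^*\in P(K)$ and $0<\varepsilon<1$. By (4), there is a closed set $H$ with $y^*(H)>1-\varepsilon$ on which each $\pi_k$ takes only finitely many values. Let $\mu$ be the normalized restriction of $y^*$ to $H$, so that $\|\mu-y^*\|\le2\varepsilon$. Since the level sets are closed, each $\pi_k$ is locally constant on $H$, and so $S\mu|_H$ is continuous. The function $v$ that equals $S\mu$ on $H$ and $1$ elsewhere is therefore lower semicontinuous, and it dominates the upper semicontinuous function $S\mu$.

The Katětov–Tong insertion theorem [3, 1.7.15] gives $u\in C(K)$ with $S\mu\le u\le v$. Then $\|u\|\le1$ and, from (6), $\langle u,\mu\rangle=\langle S\mu,\mu\rangle=0$. Thus $d_{-u,\mu}=u-S\mu\ge0$, and so $(-u,\mu)\in A$. The infimum in (8) is therefore at most $2\varepsilon(1+\|y^{**}\|)$. Now let $\varepsilon\to0$. ∎

## 5. Towers

We assign a *type* $k\ge1$ to $0$ and to each countable successor ordinal, in such a way that every type occurs cofinally below every limit ordinal. Limit ordinals have no type. For $\alpha\le\omega_1$ and $z\in\{0,1\}^\alpha$, let
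$$\pi_k(z):=\min\{\xi<\alpha:\xi\text{ has type }k\text{ and }z(\xi)=1\},\qquad\min\emptyset:=\infty.$$
These functions make every nonempty closed subset of $\{0,1\}^\alpha$ a ranked space. The *height* $\operatorname{ht}(z)$ is the supremum of the ranks of $z$ other than $\infty$, with $\sup\emptyset:=0$.

**Definition 5.1.** A *tower* of length $\theta\le\omega_1$ consists of sets $K_\alpha\subset\{0,1\}^\alpha$ ($\alpha\le\theta$), closed sets $L_\alpha\subset K_\alpha$ and continuous functions $g_\alpha\colon K_\alpha\setminus L_\alpha\to\{0,1\}$ ($\alpha<\theta$) such that:

(a) $K_0$ is a singleton and, for limit $\alpha$, $K_\alpha=\{z:z|\beta\in K_\beta\text{ for all }\beta<\alpha\}$.

(b) $K_{\alpha+1}=(L_\alpha\times\{0,1\})\cup\{(z,g_\alpha(z)):z\in K_\alpha\setminus L_\alpha\}$.

(c) If $\alpha$ has type $k$ then $L_\alpha=\{z\in K_\alpha:\pi_k(z)=\infty\}$.

(d) If $\alpha$ is a limit ordinal then $\operatorname{ht}(z)=\alpha$ for all $z\in L_\alpha$. In particular, $L_\alpha$ contains no short point.

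The sets $K_\alpha$ are compact, and the restriction maps between them are onto. We therefore regard $C(K_\beta)$ as a subspace of $C(K_\alpha)$ when $\beta\le\alpha$. The *canonical extension* $z^\alpha\in K_\alpha$ of $z\in K_\beta$ is obtained by choosing the coordinate $0$ whenever (b) allows a choice. If $\alpha$ is countable then, by induction on the coordinates, $z\mapsto z^\alpha$ is a Borel map.

**Lemma 5.2.** *Let $\beta\le\alpha\le\theta$.*

(a) *$\pi_k(z^\alpha)=\pi_k(z)$ for $z\in K_\beta$, and $\pi_k(z)\le\pi_k(z|\beta)$ for $z\in K_\alpha$.*

(b) *If $z\in K_\alpha$ and $\operatorname{ht}(z)<\beta$, then $z|\zeta\notin L_\zeta$ for all limit ordinals $\zeta\in[\beta,\alpha)$, and $z=(z|\beta)^\alpha$.*

(c) *If $(x,\mu)\in G(K_\beta)$, $\mu$ has finite support, and $\tilde\mu$ is its image under $z\mapsto z^\alpha$, then $(x,\tilde\mu)\in G(K_\alpha)$.*

**Proof.** (a) A rank other than $\infty$ is unchanged by any extension. If $\pi_k(z)=\infty$ then, inductively, the canonical extension lies in $L_\zeta$ at every later stage $\zeta$ of type $k$, and so receives the coordinate $0$ there.

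(b) The first assertion follows from Definition 5.1(d). If $\zeta\in[\beta,\alpha)$ has type $k$ and $z|\zeta\in L_\zeta$ then $z(\zeta)=0$, for otherwise $\pi_k(z)=\zeta\ge\beta$. This gives the second.

(c) From (a), $S\tilde\mu(z)\le S\mu(z|\beta)$ for all $z\in K_\alpha$. Also $\langle x,\tilde\mu\rangle=\langle x,\mu\rangle$. ∎

By a *model* we mean a countable elementary submodel of $H(\chi)$, for a fixed sufficiently large regular cardinal $\chi$. Models serve only for bookkeeping. Any countably many of our objects belong to a model, and a model contains everything definable from finitely many of its members, as well as every element of each of its countable members.

**Definition 5.3.** For countable $\alpha$, let $\mathbb P_\alpha$ be the countable set of continuous $\{0,1\}$-valued functions whose domains are clopen subsets of $K_\alpha$ disjoint from $L_\alpha$. We say that $g_\alpha$ is *generic over* a model $N$ if, for every $\mathcal S\subset\mathbb P_\alpha$ with $\mathcal S\in N$,
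$$\begin{gathered}\text{if every }p\in\mathbb P_\alpha\text{ with }p\subset g_\alpha\text{ has an extension in }\mathcal S,\\ \text{then }g_\alpha\text{ extends a member of }\mathcal S.\end{gathered}\tag{9}$$
A tower is *generic* if each $g_\alpha$ is generic over a model $N_\alpha$ that contains $(K_\beta,L_\beta)_{\beta\le\alpha}$ and $(g_\beta)_{\beta<\alpha}$.

Generic functions always exist. Enumerate the subsets $\mathcal S_n$ of $\mathbb P_\alpha$ that lie in $N$, and the clopen sets $C_n$ disjoint from $L_\alpha$. Build an increasing sequence in $\mathbb P_\alpha$ by passing, at the $n$th step, to an extension in $\mathcal S_n$ if there is one, and then enlarging the domain to include $C_n$. The union of this sequence satisfies (9).

**Lemma 5.4.** *In a generic tower of length $\theta$, $K_\alpha$ is $\alpha$-rich for every limit ordinal $\alpha\le\theta$.*

**Proof.** We first prove the following by induction on all $\alpha\le\theta$:
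$$\begin{gathered}\text{if }J\ge1\text{ and }C\text{ is a clopen neighborhood of }z\in K_\alpha,\text{ then }C\text{ contains}\\ \text{a short point }y\text{ such that }\pi_j(y)=\pi_j(z)\text{ for all }j\le J.\end{gathered}\tag{10}$$
This is trivial for $\alpha=0$. If $\alpha$ is a limit ordinal, choose $\beta<\alpha$ such that $C$ depends only on coordinates below $\beta$ and $z|\beta$ has the same first $J$ ranks as $z$. Apply (10) in $K_\beta$ and take the canonical extension.

For the successor step, let $z=(\bar z,i)\in K_{\alpha+1}$. We may suppose that $C=K_{\alpha+1}\cap(\bar C\times\{i\})$, where $\bar C$ is clopen in $K_\alpha$. There are three cases.

- Suppose that $\bar z\notin L_\alpha$. Shrink $\bar C$ so that it misses $L_\alpha$ and $g_\alpha=i$ on it. Every point of $C$ is then a canonical extension, and (10) follows from the inductive hypothesis.
- Suppose that $\bar z\in L_\alpha$ and $\alpha$ has type $k$. We may take $J\ge k$. The point $\bar y\in\bar C$ given by the inductive hypothesis then lies in $L_\alpha$, and we take $y:=(\bar y,i)$.
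- Suppose that $\bar z\in L_\alpha$ and $\alpha$ is a limit ordinal. Let $\mathcal S\in N_\alpha$ consist of those $p\in\mathbb P_\alpha$ that take the value $i$ at some short point $\bar y\in\bar C$ with the same first $J$ ranks as $\bar z$. For any $p\in\mathbb P_\alpha$, the neighborhood $\bar C\setminus\operatorname{dom}p$ of $\bar z$ contains such a point, and this point is outside $L_\alpha$. So $p$ has an extension in $\mathcal S$. By (9), $g_\alpha(\bar y)=i$ for some such $\bar y$. Since the coordinate $\alpha$ affects no rank, we take $y:=(\bar y,i)$.

This proves (10). Now let $\alpha$ be a limit ordinal, and let $z_i,C_i,J,\beta$ be as in Definition 4.4. Choose short points $y_i\in C_i$ by (10), and then $k>J$ with $\pi_k(y_i)=\infty$ for all $i$. Choose $\xi\in(\beta,\alpha)$ of type $k$ such that $\operatorname{ht}(y_i)<\xi$ and $C_i$ depends only on coordinates below $\xi$, for all $i$. Then $y_i|\xi\in L_\xi$, and the points $w_i:=(y_i|\xi,1)^\alpha$ have the required properties. ∎

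## 6. A tower obtained from ◇

We assume ◇ throughout Sections 6 and 7. It holds in the constructible universe; see [11].

A *code below $\alpha$* is a function $\{0,1\}^F\to\mathbb Q$, where $F\subset\alpha$ is finite. Let $Q_\alpha$ be the set of these codes. The functions on $K_\alpha$ that they define are dense in $C(K_\alpha)$, and include the indicators of all clopen sets. We use the same letter for a code and its function.

Let $R_\alpha$ be the set of finite sequences from $Q_\alpha\cup\mathbb Q$. The sets $R_\alpha$ ($\alpha<\omega_1$) form a continuous increasing chain of countable sets with union $R_{\omega_1}$. Thus ◇ provides sets $\Delta_\alpha\subset R_\alpha$ such that
$$\text{for every }\Delta\subset R_{\omega_1},\quad\{\alpha<\omega_1:\Delta\cap R_\alpha=\Delta_\alpha\}\text{ meets every closed unbounded set.}\tag{11}$$

**Definition 6.1.** We construct a generic tower of length $\omega_1$ by recursion. We have to specify $L_\alpha$ for limit $\alpha$, and $g_\alpha$ for all $\alpha$.

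Let $\alpha<\omega_1$ be a limit ordinal. For $n\ge1$, let $O_n^\alpha$ be the union of the open balls $B(q,r)$ of $C(K_\alpha)$ for which $q\in Q_\alpha$, $r>0$ and $(n,q,r)\in\Delta_\alpha$. Call $\alpha$ *active* if $O_1^\alpha\ne\emptyset$ and $O_n^\alpha$ is dense in $C(K_\alpha)$ for all $n\ge2$. If $\alpha$ is not active, put $L_\alpha:=\emptyset$.

If $\alpha$ is active, fix ordinals $\beta_n<\alpha$ increasing to $\alpha$, and put $B_0:=C(K_\alpha)$. By Lemmas 5.4 and 4.5, we can choose successively, for $n\ge1$,

- $(x_n,\mu_n)\in G(K_\alpha)$, $k_n\ge1$ and $\xi_n\in(\beta_n,\alpha)$ satisfying (7), with $x_n\in O_n^\alpha\cap\operatorname{int}B_{n-1}$ and with $\mu_n$ carried by finitely many short points;
- a closed ball $B_n\subset O_n^\alpha\cap B_{n-1}$ with center $x_n$ and positive radius at most $2^{-k_n-n-3}$.

Put
$$x^{(\alpha)}:=\lim_nx_n\in\bigcap_nO_n^\alpha,\qquad H_m:=\bigcap_{n\le m}\{z\in K_\alpha:\pi_{k_n}(z)=\xi_n\},\qquad L_\alpha:=\bigcap_mH_m.$$
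These sets are closed, and $L_\alpha$ satisfies Definition 5.1(d). Since $x_m\in B_n$ for $n\le m$, (7) gives
$$\mu_m(H_m)\ge1-\sum_{n\le m}2^{-n-2}\ge\tfrac34.\tag{12}$$

Finally, for every $\alpha<\omega_1$, choose a model $N_\alpha$ that contains the objects listed in Definition 5.3, the sequence $(\Delta_\beta)_{\beta\le\alpha}$ and, if $\alpha$ is active, the sequence $(\mu_n)$. Let $g_\alpha$ be generic over $N_\alpha$.

From now on, $K:=K_{\omega_1}$, and $A$ is a maximally monotone subset of $C(K)\times C(K)^*$ containing $G(K)$. By Lemma 5.4, Theorem 4.6 applies to $A$.

**Theorem 6.2.** *The set of $x\in C(K)$ for which $A(x)$ has more than one element is nonmeager in every nonempty open subset of $C(K)$.*

**Proof.** We first show that $A(x^{(\alpha)})$ has more than one element whenever $\alpha$ is active. Fix $i\in\{0,1\}$ and $m_0\ge1$, and let
$$\mathcal S:=\{p\in\mathbb P_\alpha:\mu_m(p^{-1}(i))\ge\tfrac34\text{ for some }m\ge m_0\}\in N_\alpha.$$
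If $p\in\mathbb P_\alpha$ then, by compactness, $\operatorname{dom}p$ misses $H_m$ for some $m\ge m_0$. The finitely many atoms of $\mu_m$ are short, and so lie outside $L_\alpha$. We can therefore extend $p$ to take the value $i$ at those that lie in $H_m$. By (12), this extension belongs to $\mathcal S$. By (9), $g_\alpha$ extends a member of $\mathcal S$.

Let $\tilde\mu_m\in P(K)$ be the image of $\mu_m$ under the canonical extension. We have shown that, for each $i\in\{0,1\}$,
$$\tilde\mu_m\{z\in K:z(\alpha)=i\}\ge\tfrac34\quad\text{for infinitely many }m.$$
Thus $(\tilde\mu_m)$ has two distinct weak$^*$ cluster points. By Lemma 5.2(c) and Theorem 4.6(a), both belong to $A(x^{(\alpha)})$.

Now let $O_1\subset C(K)$ be nonempty and open, and let $O_2,O_3,\dots$ be dense and open. Put
$$\Delta:=\{(n,q,r):n\ge1,\ q\in Q_{\omega_1},\ 0<r\in\mathbb Q,\ B(q,r)\subset O_n\}.$$
For a closed unbounded set of limit ordinals $\alpha$, the set $\Delta\cap R_\alpha$ contains a triple $(1,q,r)$ and, for all $n\ge2$, $q\in Q_\alpha$ and $m\ge1$, a triple $(n,q',r)$ with $\|q'-q\|<1/m$. By (11), one of these ordinals satisfies $\Delta\cap R_\alpha=\Delta_\alpha$. This $\alpha$ is active, and $x^{(\alpha)}\in\bigcap_nO_n^\alpha\subset\bigcap_nO_n$. ∎

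## 7. Convex functions on $C(K)$

For countable $\beta$, let $K[\beta]$ be the Borel set $\{z\in K:\operatorname{ht}(z)<\beta\}$. The *image on $K_\alpha$* of a measure on $K$ is its image under $z\mapsto z|\alpha$.

**Lemma 7.1.** (a) *Every Radon measure on $K$ is carried by $K[\beta]$ for some countable $\beta$.*

*Now let $\beta\le\alpha<\omega_1$.*

(b) *If $\lambda$ is carried by $K[\beta]$, then its image on $K_\alpha$ is obtained from its image on $K_\beta$ by the map $z\mapsto z^\alpha$.*

(c) *Mutually singular positive measures carried by $K[\beta]$ have mutually singular images on $K_\alpha$. Consequently, a signed measure carried by $K[\beta]$ that vanishes on $C(K_\beta)$ is zero.*

**Proof.** (a) follows from (4), and (b) from Lemma 5.2(b). The same lemma shows that $z\mapsto z|\alpha$ is injective on $K[\beta]$. Thus disjoint $\sigma$-compact carriers inside $K[\beta]$ have disjoint $\sigma$-compact images. For the last assertion, apply this to the Jordan decomposition. ∎

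The property in Lemma 7.2 is the characteristic property of the spaces of Kunen (see [12]) and Shelah [15].

**Lemma 7.2.** *Every bounded subset $\Lambda$ of $C(K)^*$ is weak$^*$ separable.*

**Proof.** We may suppose that $\Lambda$ lies in the unit ball. By a *tuple* we mean a finite family of pairwise mutually singular positive measures on $K$, of total mass at most $1$. The *merger* of a tuple $(\rho_i^e)_{i\le n,\,e\in\{0,1\}}$ is the tuple $(\rho_i^0+\rho_i^1)_{i\le n}$. We define sets $\Sigma_t$ of tuples, indexed by the finite sequences $t$ of nonnegative integers:

- $\Sigma_\emptyset:=\{(\lambda^+,\lambda^-):\lambda\in\Lambda\}$.
- $\Sigma_{t^\frown0}$ consists of the tuples whose merger is in $\Sigma_t$.
- For $k\ge1$, $\Sigma_{t^\frown k}$ consists of the tuples in $\Sigma_{t^\frown0}$ for which every $\rho_i^1$ is carried by $\{\pi_k<\infty\}$.

A *box below $\alpha$* is a condition on tuples $(\rho_i)$ of a given length, consisting of finitely many inequalities $a<\langle q,\rho_i\rangle<b$ with $a,b\in\mathbb Q$ and $q\in Q_\alpha$. We also treat a box as the set of tuples that satisfy it.

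*Step 1: the countable sets.* For each $t$, and each box $W$ below $\omega_1$ that meets $\Sigma_t$, choose $\rho(t,W)\in\Sigma_t\cap W$. Let $\Delta\subset R_{\omega_1}$ list, in a fixed definable way, the quintuples $(t,W,i,q,a)$ with $a\in\mathbb Q$ and $a<\langle q,\rho(t,W)_i\rangle$, so that $\Delta\cap R_\beta$ lists exactly those in which $W$ and $q$ are below $\beta$.

By Lemma 7.1(a), there is a closed unbounded set of $\beta$ such that the measures in $\rho(t,W)$ are carried by $K[\beta]$ whenever $W$ is below $\beta$. By (11), we can fix such a $\beta$ with $\Delta\cap R_\beta=\Delta_\beta$.

Let $D_t$ consist of the tuples obtained by merging $\rho(t',W)$ exactly $|t'|-|t|$ times, where $t'$ equals or extends $t$, and $W$ is below $\beta$. Then $D_t$ is a countable subset of $\Sigma_t$, and the merger of any member of $D_{t^\frown k}$ is in $D_t$. The set of images on $K_\beta$ of the members of $D_t$ is definable from $t$, $K_\beta$ and $\Delta_\beta$. Hence, by Lemma 7.1(b),
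$$\text{for }\beta\le\alpha<\omega_1,\text{ the set of images on }K_\alpha\text{ of the members of }D_t\text{ belongs to }N_\alpha.\tag{13}$$

We shall prove by induction on $\alpha\in[\beta,\omega_1]$ that
$$\text{for all }t,\text{ every box below }\alpha\text{ that meets }\Sigma_t\text{ also meets }D_t.\tag{14}$$
The case $\alpha=\omega_1$, $t=\emptyset$ says that $D_\emptyset$ is weak$^*$ dense in $\Sigma_\emptyset$, which gives the lemma. The case $\alpha=\beta$ holds by construction, and limit stages are immediate. So suppose that (14) holds for a countable $\alpha\ge\beta$.

*Step 2: a reduction.* Let $(\nu_i)\in\Sigma_t$. Let $k$ be the type of $\alpha$, or $0$ if $\alpha$ is a limit ordinal. Let $\nu_i^e$ be the restriction of $\nu_i$ to $\{z:z(\alpha)=e\}$. If $k\ge1$ and $z(\alpha)=1$ then $\pi_k(z)\le\alpha$. Thus, in all cases, $(\nu_i^e)\in\Sigma_{t^\frown k}$.

Let $W$ be a box below $\alpha$ containing $(\nu_i^e)$, and let $\eta>0$ be rational. It suffices to find $\rho\in D_{t^\frown k}\cap W$ such that
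$$\rho_i^e\{z:z(\alpha)\ne e\}<\eta\qquad\text{for all }i,e.\tag{15}$$
Indeed, each $q\in Q_{\alpha+1}$ agrees on $\{z(\alpha)=e\}$ with some $q_e\in Q_\alpha$. Then $\langle q,\nu_i\rangle=\sum_e\langle q_e,\nu_i^e\rangle$, while $\langle q,\rho_i^0+\rho_i^1\rangle$ differs from $\sum_e\langle q_e,\rho_i^e\rangle$ by at most $2\eta\|q_0-q_1\|$. So, if $W$ and $\eta$ are small enough, the merger of $\rho$ lies in any prescribed box below $\alpha+1$ that contains $(\nu_i)$.

*Step 3: the use of genericity.* We denote images on $K_\alpha$ by bars. Every $\rho\in D_{t^\frown k}$ has the following properties:

(i) The measures $\bar\rho_i^e$ are pairwise mutually singular.

(ii) For $\rho_i^0$-almost every $z$, if $z|\alpha\in L_\alpha$ then $z(\alpha)=0$.

(iii) $\bar\rho_i^1(L_\alpha)=0$.

Here (i) follows from Lemma 7.1(c), and (ii) from Lemma 5.2(b). If $k=0$, then (iii) also follows from Lemma 5.2(b). If $k\ge1$, then $\rho_i^1$ is carried by $K[\beta]\cap\{\pi_k<\infty\}$, on which $\pi_k(z|\alpha)<\beta$, and this gives (iii).

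Let $\mathcal S$ be the set of $p\in\mathbb P_\alpha$ for which some $\rho\in D_{t^\frown k}\cap W$ satisfies
$$\bar\rho_i^e\big(K_\alpha\setminus(L_\alpha\cup p^{-1}(e))\big)<\eta\qquad\text{for all }i,e.$$
By (13), $\mathcal S\in N_\alpha$. If $g_\alpha$ extends a member of $\mathcal S$ then, by (ii) and (iii), the corresponding $\rho$ satisfies (15). By (9), it remains to show that every $p\in\mathbb P_\alpha$ with $p\subset g_\alpha$ has an extension in $\mathcal S$.

For such a $p$, the sets $p^{-1}(0)$ and $p^{-1}(1)$ are clopen in $K_\alpha$, and $\bar\nu_i^e(p^{-1}(1-e))=0$. By (14) for $t^\frown k$, there is $\rho\in D_{t^\frown k}\cap W$ with
$$\bar\rho_i^e(p^{-1}(1-e))<\eta/2\qquad\text{for all }i,e.$$
Let $\Omega$ be the open set $K_\alpha\setminus(L_\alpha\cup\operatorname{dom}p)$. By (i) and regularity, there are disjoint compact sets $C_0,C_1\subset\Omega$ such that $\bar\rho_i^e(\Omega\setminus C_e)<\eta/2$ for all $i,e$. We can enlarge them to disjoint clopen subsets of $K_\alpha$ contained in $\Omega$. The extension of $p$ that takes the value $e$ on $C_e$ belongs to $\mathcal S$. ∎

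In the next proof, $f^*$ is the Fenchel conjugate of $f$. We use the Brøndsted–Rockafellar theorem [13, Section 3]: if $f$ is continuous and convex, $\varepsilon>0$ and $f(x)+f^*(x^*)-\langle x,x^*\rangle\le\varepsilon^2$, then there exist $y$ and $y^*\in\partial f(y)$ with $\|y-x\|\le\varepsilon$ and $\|y^*-x^*\|\le\varepsilon$.

**Theorem 7.3.** *$C(K)$ is a weak Asplund space.*

**Proof.** A continuous convex function agrees near each point with a Lipschitz convex function on the whole space. So it suffices to consider a Lipschitz convex $f\colon C(K)\to\mathbb R$. The range $\Lambda$ of $\partial f$ is bounded and, by Lemma 2.2(a), $\partial f$ is hyperplane minimal.

For each rational $c$, use Lemma 7.2 to choose a countable weak$^*$ dense subset of $\{\lambda\in\Lambda:f^*(\lambda)<c\}$. Let $\Lambda_0$ be the union of these subsets. By Lemma 7.1(a), there is a countable $\beta$ such that $K[\beta]$ carries every member of $\Lambda_0$.

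Fix $k\ge1$, $\eta>0$ and a nonempty open $U\subset C(K)$. We claim that there is a nonempty open $W\subset U$ such that
$$|\lambda|\{\beta\le\pi_k<\infty\}<2\eta\qquad\text{for all }\lambda\in\partial f(W).\tag{16}$$
Let $s:=\sup\{|\lambda|\{\pi_k<\infty\}:\lambda\in\partial f(U)\}$. Choose $x\in U$ and $\lambda\in\partial f(x)$ with $|\lambda|\{\pi_k<\infty\}>s-\eta$, and then $0<\varepsilon<\eta$ with $B(x,2\varepsilon)\subset U$. Total variation on an open set is weak$^*$ lower semicontinuous, and $f(x)+f^*(\lambda)=\langle x,\lambda\rangle$. Hence there is $\lambda'\in\Lambda_0$ such that
$$|\lambda'|\{\pi_k<\beta\}=|\lambda'|\{\pi_k<\infty\}>s-\eta\qquad\text{and}\qquad f(x)+f^*(\lambda')-\langle x,\lambda'\rangle<\varepsilon^2.$$
The Brøndsted–Rockafellar theorem gives $\lambda''\in\partial f(U)$ with $|\lambda''|\{\pi_k<\beta\}>s-2\eta$. Since $\{\pi_k<\beta\}$ is open, there is $h\in C(K)$, vanishing outside this set, such that $\|h\|\le1$ and $\langle h,\lambda''\rangle>s-2\eta$. By hyperplane minimality, $\langle h,\cdot\rangle>s-2\eta$ on $\partial f(W)$ for some nonempty open $W\subset U$. Each member of $\partial f(W)$ thus has variation greater than $s-2\eta$ on $\{\pi_k<\beta\}$, and at most $s$ on $\{\pi_k<\infty\}$. This proves (16).

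Apply (16) for all $k$ and all rational $\eta>0$. We find that, for $x$ in a residual set, every member of $\partial f(x)$ is carried by $K[\beta+1]$. By Lemma 2.2(b), for $x$ in a residual set, the members of $\partial f(x)$ agree on the separable space $C(K_{\beta+1})$. By Lemma 7.1(c), $\partial f(x)$ is a singleton on the intersection of these two sets. ∎

## 8. Monotone sets on weak Asplund spaces

**Definition 8.1.** A maximally monotone set $A\subset E\times E^*$ is *generically single-valued* if $A(x)$ is a singleton for all $x\in\operatorname{int}\operatorname{dom}A$ outside a meager set.

Zarantonello [19] proved that all maximally monotone sets have this property if $E$ is separable. Kenderov obtained the same conclusion for spaces with a strictly convex dual [9] and for Asplund spaces [10], and Preiss, Phelps and Namioka [14] obtained it for spaces with a Gâteaux smooth norm. All these spaces belong to Stegall's class, in which every minimal weak$^*$ usco from a Baire space into $E^*$ is generically single-valued. See [4] and [13] for accounts of this theory. Kalenda [7] showed, under hypotheses equiconsistent with a measurable cardinal, that a weak Asplund space can lie outside Stegall's class. His result concerns general uscos, and does not decide the question for monotone sets (see Remark 8.5).

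In our first result, the additional hypothesis involves no smoothness. It is satisfied, for instance, by every $\ell_1(\Gamma)$ with $\Gamma$ infinite.

**Theorem 8.2.** *Let $E$ have a null system whose size is the density of $E$. (This is so if $E$, or a quotient of $E$ of the same density, has an infinite bounded fundamental biorthogonal system.) Then $E$ is a weak Asplund space if, and only if, every maximally monotone subset of $E\times E^*$ is generically single-valued.*

**Proof.** "If" follows by considering maximally monotone extensions of subdifferentials. Conversely, let $E$ be weak Asplund and $A$ be maximally monotone. By the local boundedness theorem [13, Theorem 2.28], each point of $\operatorname{int}\operatorname{dom}A$ has an open neighborhood $Z\subset\operatorname{dom}A$ such that $A(Z)$ is bounded. This $Z$ has a base whose cardinality is at most the density of $E$. Now apply Lemma 2.2(a) and Theorem 3.3. The parenthetical assertion is Example 3.2. ∎

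The recent counterexamples of Yang [18] and Boţ [1] to Rockafellar's sum conjecture show how badly a general maximally monotone set can behave. Boţ's set is not of type (FPV) and so, by [16, Theorem 9.10], is not of type (ED). The pathology in the next theorem occurs within type (ED).

**Theorem 8.3.** *Assume ◇. Then there exist a weak Asplund space $E=C(K)$ of density $\aleph_1$ and a maximally monotone set $A\subset E\times E^*$ such that:*

(a) *$\operatorname{dom}A=E$, and the range of $A$ consists of probability measures.*

(b) *$A$ is of type (ED), and hence also of type (D) and strongly representable.*

(c) *The set of points at which $A$ is multivalued is nonmeager in every nonempty open subset of $E$.*

**Proof.** Take $K$ and $A$ from Definition 6.1. By Theorem 7.3, $E$ is weak Asplund. (a) and (b) follow from Lemma 5.4 and Theorem 4.6, and (c) is Theorem 6.2. The codes show that the density of $E$ is at most $\aleph_1$, and (a), (c) and Lemma 2.2 show that $E$ is not separable. ∎

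We now use the following theorem of Todorcevic [17] (see also [2]): *the P-ideal dichotomy and Martin's Axiom for $\aleph_1$ dense sets together imply that every Banach space of density $\aleph_1$ has a quotient with a Schauder basis of length $\omega_1$.* Both hypotheses follow from the Proper Forcing Axiom, PFA.

**Theorem 8.4.** *The statement*

> *on every weak Asplund space of density $\aleph_1$, every maximally monotone set is generically single-valued*

*is false under ◇ and true under PFA. It is therefore not provable in ZFC (if ZFC is consistent), and it is independent of ZFC if ZFC + PFA is consistent. The same holds if the statement is restricted to sets of type (ED).*

**Proof.** Under ◇, use Theorem 8.3. Under PFA, Todorcevic's theorem and Example 3.2 provide a null system of size $\aleph_1$, and Theorem 8.2 applies. ∎

**Remark 8.5.** The idea of governing Gâteaux differentiability by doubling a carefully chosen set of points comes from Kalenda's compact spaces [7]. The idea of obtaining a nonmeager set from sequences that converge to stationarily many countable ordinals appears in Fleissner–Kunen [5].

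Kalenda's spaces themselves cannot give Theorem 8.3. If the points of an infinite set $\Gamma\subset(0,1)$ are doubled in $[0,1]$, then taking jumps maps the resulting space of continuous functions, which has density $|\Gamma|$, onto $c_0(\Gamma)$. Theorem 8.2 therefore applies to them. In particular, under Kalenda's hypotheses, Theorem 8.2 gives generic single-valuedness on spaces outside Stegall's class.

We have not obtained a counterexample in ZFC alone, and Theorem 8.4 shows that one of density $\aleph_1$ should not be expected.

**Problem 8.6.** Can one construct in ZFC a weak Asplund space, of larger density, that carries a maximally monotone set which is not generically single-valued? By Theorem 8.2, such a space can have no null system whose size is its density.
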